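\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\title{Small diameter and faulty vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n(\Delta,D,D',s)$ be the largest order of a graph of maximum degree at most $\Delta$ and diameter at most $D$ whose diameter is at most $D'$ whenever $s$ or fewer vertices are deleted.
We determine this quantity asymptotically, as $\Delta\to\infty$, for all fixed $D'\ge D\ge2$ and $s$.
More generally, we prove that it is
$(1+o(1))\Delta^D/(s+1)$ if $D'=D$ and $s=o(\Delta)$;
$(1+o(1))\Delta^D$ if $D'=D+1$ and $s=o(\Delta)$;
$(1+o(1))\Delta^D$ if $D'\ge D+2$ and $s\le\Delta-1$.
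For $D\ge4$, none of these ranges for $s$ can be enlarged.
This settles the asymptotic form of the $(\Delta,D,D',s)$ problem from the theory of interconnection networks. The case $s=0$ is a recent theorem of Cames van Batenburg and Korsky (2026).
\end{abstract}

\section{Introduction}\label{sec:intro}

The {\em degree--diameter problem} asks for the largest order $n(\Delta,D)$ of a graph of maximum degree at most $\Delta$ and diameter at most $D$; see~\cite{MiSi13} for a survey. Breadth-first search gives the Moore bound, and in particular $n(\Delta,D)\le 1+\Delta+\cdots+\Delta^D$. Bollob\'as conjectured that the leading term is correct. For decades the only nontrivial known cases were $D\in\{2,3,5\}$, until Cames van Batenburg and Korsky~\cite{CaKo26} proved the conjecture in full.

\begin{theorem}[\cite{CaKo26}]\label{thm:CK}
For every fixed $D\ge1$, $n(\Delta,D)=(1+o(1))\Delta^D$ as $\Delta\to\infty$.
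\end{theorem}

\noindent
Such graphs are necessarily fragile. Almost every pair of vertices is joined by just one path of length at most $D$, so the loss of a single vertex increases the diameter.

This motivates a fault-tolerant version of the problem, which dates from the 1980s~\cite{BBPP83,BoPe85,BHP89}. A {\em $(\Delta,D,D',s)$-graph} is a graph $G$ of maximum degree at most $\Delta$ and diameter at most $D$ such that $G-F$ has diameter at most $D'$ for every set $F$ of at most $s$ vertices. One assumes $D'\ge D\ge 2$. One also assumes $s\le\Delta-1$, since otherwise only complete graphs qualify.

\begin{problem}[cf.~\cite{BoPe85,BHP89}]\label{prob:main}
Determine the largest order $n(\Delta,D,D',s)$ of a $(\Delta,D,D',s)$-graph.
\end{problem}

\noindent
For constructions and tables, see G\'omez, F\`abrega and Yebra~\cite{GFY11} for the case $D'=D$, $s=1$, and Yebra, Rayward-Smith and Revitt~\cite{YRR91} for the case $s=\Delta-1$.

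Theorem~\ref{thm:CK} has an immediate consequence for Problem~\ref{prob:main}. Replacing each vertex of a graph by $s+1$ twins makes it tolerant to $s$ faults. Together with the usual count (recalled in Section~\ref{sec:upper}), this gives for fixed $s$ that
\begin{equation}\label{eq:easy}
(1-o(1))\frac{\Delta^D}{(s+1)^{D-1}}\le n(\Delta,D,D,s)\le(1+o(1))\frac{\Delta^D}{s+1}.
\end{equation}
For $s\ge1$ the two sides agree only when $D=2$. As far as we know, there was no $s\ge1$ for which the leading term had been found for general $D$. Our main result finds it for every $s$ and every $D'$, and it allows $s$ to grow with $\Delta$.

\begin{theorem}\label{thm:main}
Fix $D\ge2$, let $s=s(\Delta)\ge0$, and let $\Delta\to\infty$.
\begin{enumerate}
\item\label{itm:zero} $n(\Delta,D,D,s)=(1+o(1))\Delta^D/(s+1)$ if $s=o(\Delta)$.
\item\label{itm:one} $n(\Delta,D,D+1,s)=(1+o(1))\Delta^D$ if $s=o(\Delta)$.
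\item\label{itm:two} $n(\Delta,D,D',s)=(1+o(1))\Delta^D$ if $D'\ge D+2$ and $s\le\Delta-1$.
\end{enumerate}
\end{theorem}

\noindent
Part~\ref{itm:zero} improves the lower bound in~\eqref{eq:easy} by a factor $(s+1)^{D-2}$. Part~\ref{itm:two} includes the extreme case $s=\Delta-1$, in which the graph has to be $\Delta$-regular and $\Delta$-connected. The graphs for parts~\ref{itm:zero} and~\ref{itm:one} have a stronger property than is required: any two nonadjacent vertices are joined by $s+1$ internally disjoint paths of length at most $D'$.

One might hope to drop the condition $s=o(\Delta)$ from the first two parts. Our second result shows that this is impossible once $D\ge4$.

\begin{theorem}\label{thm:upper}
Fix $D$, let $0\le s=s(\Delta)\le\Delta-1$, and let $\Delta\to\infty$.
\begin{enumerate}
\item\label{itm:upzero} $n(\Delta,D,D,s)\le\bigl(1-\frac{s}{2\Delta}+o(1)\bigr)\Delta^D/(s+1)$ if $D\ge4$.
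\item\label{itm:upone} $n(\Delta,D,D+1,s)\le\bigl(1-\frac{s}{2\Delta}+o(1)\bigr)\Delta^D$ if $D\ge3$.
\end{enumerate}
\end{theorem}

\noindent
Thus for $D\ge4$ the formulae in Theorem~\ref{thm:main}\ref{itm:zero} and~\ref{itm:one} hold if and only if $s=o(\Delta)$. We do not determine the leading constant when $s$ is linear in $\Delta$ and $D'\in\{D,D+1\}$.

We use Theorem~\ref{thm:CK} only through its statement. For Theorem~\ref{thm:main}\ref{itm:zero} and~\ref{itm:one}, we take one graph that it provides and replace each vertex by a large abelian group. Several ideas here have precedents. Lifts of a small base graph are a common tool in the area~\cite{MiSi13}, and Kumar, Mohar and Pragada~\cite{KMP26} combined one fixed graph with a large algebraic factor in the edge version of the degree--diameter problem. Our edges follow directions on the moment curve, as in Conlon's description~\cite{Con21} of Wenger's graphs~\cite{Wen91}. Taking a quotient by a subgroup, so as to exchange vertices for multiple paths, is the device behind F\"uredi's $K_{2,t}$-free graphs~\cite{Fur96}. The point of our construction is that the resulting paths are disjoint for {\em every} pair of ends. The proof of part~\ref{itm:two} is probabilistic.

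\subsection*{Notational conventions}

Graphs are finite and simple unless loops are mentioned. The order of $G$ is $|G|$. The open and closed neighbourhoods of a vertex $v$ are $N_G(v)$ and $N_G[v]$. A disconnected graph has infinite diameter. A {\em trail} is a walk with no repeated edge. The {\em interior} of a path is the set of its vertices other than its ends.

Asymptotic notation refers to $\Delta\to\infty$ with $D$ fixed. An event holds {\em with high probability} if its probability is $1-o(1)$. We use Chernoff's bounds~\cite{JLR00} in the following form: a binomial variable $\xi$ of mean $m$ satisfies $\Pr(\xi\le m/2)\le e^{-m/8}$, and $\Pr(|\xi-m|\ge t)\le2e^{-t^2/(3m)}$ for $0\le t\le m$.

\section{No increase or an increase of one}\label{sec:lift}

Here we prove the lower bounds in Theorem~\ref{thm:main}\ref{itm:zero} and~\ref{itm:one}. All upper bounds are deferred to Section~\ref{sec:upper}.

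Call a finite commutative ring with identity {\em $K$-separated} if it has elements $a_1,\dots,a_K$ such that $a_i-a_j$ is a unit whenever $i\ne j$. A product of fields, each of order at least $K$, is $K$-separated. Both lower bounds come from the following lemma.

\begin{lemma}\label{lem:lift}
Let $D\ge2$, and let $B$ be a graph of maximum degree at most $d$ and diameter at most $D$. Put $d_1=d+D+1$ and $K=d_1|B|+1$. Let $A$ be a $K$-separated ring and let $C$ be an additive subgroup of $A$. Then there is a graph $G$ of order $|B||A|^D/|C|$ with the following properties.
\begin{enumerate}
\item\label{itm:lift0} $G$ is a $(d_1|A|,D,D,|C|-1)$-graph.
\item\label{itm:lift1} If $C=\{0\}$, then $G$ is also a $(d_1|A|,D,D+1,|A|-1)$-graph.
\end{enumerate}
\end{lemma}

\noindent
We begin by choosing the parameters, and postpone the construction to the end of the section.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}\ref{itm:zero} and~\ref{itm:one}]
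Fix $0<\varepsilon<1$. By Theorem~\ref{thm:CK} we may fix $d$ and $B$ as in Lemma~\ref{lem:lift} with $|B|\ge(1-\varepsilon)d_1^D$. This also fixes $K$. By the prime number theorem, there is $x_0\ge K$ such that $[x,(1+\varepsilon)x]$ contains a prime for every real $x\ge x_0$. None of these choices depends on $\Delta$ or $s$.

For part~\ref{itm:zero}, we first choose a ring $A_1$ with an additive subgroup $C_1$.
If $s+1\ge x_0$, take a prime $q\in[s+1,(1+\varepsilon)(s+1)]$ and put $A_1=C_1=\mathbb F_q$.
Otherwise write $s+1=q_1\cdots q_m$ as a product of primes, with repetition allowed, and put
\[
A_1=\prod_{i=1}^m\mathbb F_{q_i^K}
\qquad\text{and}\qquad
C_1=\prod_{i=1}^m\mathbb F_{q_i}.
\]
(For $s=0$ both products have one element.) In either case,
\[
s+1\le|C_1|\le(1+\varepsilon)(s+1)
\quad\text{and}\quad
|A_1|\le\max\{x_0^K,2(s+1)\}=o(\Delta).
\]
Hence $y=\Delta/(d_1|A_1|)$ tends to infinity, and for large $\Delta$ there is a prime $p\ge K$ in $[y/(1+\varepsilon),y]$. The ring $A=A_1\times\mathbb F_p$ is $K$-separated, and $\Delta/(1+\varepsilon)\le d_1|A|\le\Delta$. With $C=C_1\times\{0\}$, Lemma~\ref{lem:lift}\ref{itm:lift0} gives
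\[
n(\Delta,D,D,s)\ge\frac{|B||A|^D}{|C|}\ge\frac{1-\varepsilon}{(1+\varepsilon)^{D+1}}\cdot\frac{\Delta^D}{s+1}.
\]

For part~\ref{itm:one}, take $C=\{0\}$ and $A=\mathbb F_p$, where $p$ is a prime with $\Delta/(1+\varepsilon)\le d_1p\le\Delta$. Since $s=o(\Delta)$, we have $p\ge\max\{K,s+1\}$ for large $\Delta$. So Lemma~\ref{lem:lift}\ref{itm:lift1} gives
\[
n(\Delta,D,D+1,s)\ge|B|p^D\ge\frac{1-\varepsilon}{(1+\varepsilon)^D}\Delta^D.
\]
As $\varepsilon$ was arbitrary, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Form $B^+$ from $B$ by attaching $D+1$ loops to each vertex. Each vertex is incident to at most $d_1$ edges of $B^+$, so $B^+$ has at most $K-1$ edges. For any $b,b'\in V(B)$, possibly equal, and any $\ell\in\{D,D+1\}$, there is a trail of length exactly $\ell$ from $b$ to $b'$ in $B^+$. Indeed, follow a shortest path and then use distinct loops at $b'$.

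Assign a label $a_e\in A$ to each $e\in E(B^+)\cup\{*\}$, where $*$ is an extra symbol, so that the difference of any two labels is a unit. Put
\[
v_e=(1,a_e,a_e^2,\dots,a_e^{D-1})\in A^D.
\]

\begin{claim}\label{clm:basis}
Any $D$ of the vectors $v_e$ form a basis of the $A$-module $A^D$. If any further one of these vectors is written in this basis, then all of its coefficients are units.
\end{claim}
\begin{proof}
The determinant of any $D$ of the vectors is a Vandermonde determinant, so it is a product of units. By Cramer's rule, each coefficient is a ratio of two such determinants.
\end{proof}

Let $\Gamma$ be the quotient of the additive group $A^D$ by $Cv_*=\{cv_*:c\in C\}$, and write $\bar x$ for the image of $x\in A^D$ in $\Gamma$. The first coordinate of $v_*$ is $1$, so $|\Gamma|=|A|^D/|C|$.

The graph $G$ has vertex set $V(B)\times\Gamma$. For every edge $e$ of $B^+$ with ends $b,b'$, every $x\in A^D$ and every $a\in A$, we join
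\[
(b,\bar x)\quad\text{to}\quad(b',\overline{x+av_e}),
\]
provided these vertices are distinct. The rule is symmetric in $b$ and $b'$, because $Av_e$ is a subgroup. So $G$ has the stated order and has maximum degree at most $d_1|A|$.

Fix distinct vertices $u=(b,\bar x)$ and $u'=(b',\overline{x'})$ of $G$.

For~\ref{itm:lift0}, choose a trail $b=b_0,b_1,\dots,b_D=b'$ in $B^+$, and let $v_1,\dots,v_D$ be the vectors of its successive edges. By Claim~\ref{clm:basis}, we can write
\[
x'-x=\sum_{i=1}^D\mu_iv_i
\qquad\text{and}\qquad
v_*=\sum_{i=1}^D\lambda_iv_i,
\]
where every $\lambda_i$ is a unit. For $c\in C$ and $0\le j\le D$, define
\begin{equation}\label{eq:walk}
x_j^c=x+\sum_{i=1}^j(\mu_i+c\lambda_i)v_i
\qquad\text{and}\qquad
u_j^c=(b_j,\overline{x_j^c}).
\end{equation}
Then $u_0^c=u$, and $u_D^c=u'$ because $x_D^c=x'+cv_*$. Consecutive terms of $u_0^c,\dots,u_D^c$ are equal or adjacent in $G$.

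\begin{claim}\label{clm:disjoint}
The sets $I_c=\{u_1^c,\dots,u_{D-1}^c\}$, $c\in C$, are pairwise disjoint.
\end{claim}
\begin{proof}
Suppose that $u_j^c=u_{j'}^{c'}$ with $1\le j,j'\le D-1$. Then for some $c''\in C$,
\[
x_j^c-x_{j'}^{c'}=c''v_*=\sum_{i=1}^Dc''\lambda_iv_i.
\]
We compare coefficients in the basis $v_1,\dots,v_D$. As $j,j'\le D-1$, the coefficient of $v_D$ on the left is $0$. So $c''\lambda_D=0$, and thus $c''=0$. As $j,j'\ge1$, the coefficient of $v_1$ on the left is $(c-c')\lambda_1$. This must now be $0$, so $c=c'$.
\end{proof}

A set $F$ of at most $|C|-1$ vertices misses some $I_c$. If $u,u'\notin F$, it follows that $u$ and $u'$ are at distance at most $D$ in $G-F$. This includes the case $F=\emptyset$, and so proves~\ref{itm:lift0}.

For~\ref{itm:lift1}, we have $\Gamma=A^D$. Choose a trail $b=b_0,\dots,b_{D+1}=b'$, with vectors $v_1,\dots,v_{D+1}$. Write $x'-x=\sum_{i=1}^D\mu_iv_i$ and $v_{D+1}=\sum_{i=1}^D\lambda_iv_i$, where again every $\lambda_i$ is a unit. Define $u_j^c$ by~\eqref{eq:walk}, now for all $c\in A$. Since $x_D^c=x'+cv_{D+1}$, consecutive terms of $u,u_1^c,\dots,u_D^c,u'$ are equal or adjacent. For $1\le j\le D$, the coefficient of $v_1$ in $x_j^c-x$ is $\mu_1+c\lambda_1$, which determines $c$. Hence the $|A|$ sets $\{u_1^c,\dots,u_D^c\}$ are pairwise disjoint. Any set of at most $|A|-1$ vertices misses one of them, which proves~\ref{itm:lift1}.
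\end{proof}

\section{An increase of two}\label{sec:random}

We turn to the lower bound in Theorem~\ref{thm:main}\ref{itm:two}. It is enough to treat $D'=D+2$ and $s=\Delta-1$. We add a sparse random graph to a graph from Theorem~\ref{thm:CK}, and then make the result exactly $\Delta$-regular. The first lemma, a routine switching argument, takes care of regularity without adding vertices.

\begin{lemma}\label{lem:regular}
Let $G$ be a graph of even order $n$, let $r$ be a positive integer, and suppose that $0<a\le r-\deg_G(v)\le b$ for every vertex $v$. If $(n-r)a>4rb$, then $G$ is a spanning subgraph of an $r$-regular graph.
\end{lemma}

\begin{proof}
Add to $G$ a largest possible set $E'$ of new edges such that the resulting graph $G'$ has maximum degree at most $r$. The vertices of degree less than $r$ in $G'$ are pairwise adjacent, so there are at most $r$ of them. Every other vertex is incident to at least $a$ edges of $E'$. Thus $|E'|\ge(n-r)a/2>2rb$.

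Suppose that $G'$ is not $r$-regular. The sum $\sum_v(r-\deg_{G'}(v))$ is even. So there are vertices $x,y$ such that either $x\ne y$ and both have degree less than $r$, or $x=y$ has degree at most $r-2$. The set $N_{G'}[x]\cup N_{G'}[y]$ has at most $2r$ vertices, and so meets at most $2rb$ edges of $E'$. Some $zz'\in E'$ therefore avoids it. Replacing $zz'$ by $xz$ and $yz'$ contradicts the choice of $E'$.
\end{proof}

The second lemma finds paths in the random graph.

\begin{lemma}\label{lem:path}
Fix $D\ge2$, $\beta,\delta>0$ and $i\in\{0,1\}$. There is $c>0$ such that the following holds for large $\Delta$. Let $4^{-D}\Delta^D\le n\le\Delta^D$, and let $R$ be a binomial random graph on $n$ vertices with edge probability $p\ge\delta\Delta/(2n)$. Let $X,Y,Z$ be disjoint vertex sets with $|X|,|Y|\ge\beta\Delta^i$ and $|Z|\ge n/4$. Then, with probability at least $1-\exp(-c\Delta^{i+1})$, there is a path of length $D+1-i$ in $R$ from $X$ to $Y$ whose interior lies in $Z$.
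\end{lemma}

\begin{proof}
Put $m=D-i\ge1$, and split $Z$ into sets $Z_1,\dots,Z_m$ of size at least $n/(5D)$. Let $X_0=X$ and $\beta_0=\beta$. For $1\le j\le m$, let $X_j$ be the set of vertices of $Z_j$ that have an $R$-neighbour in $X_{j-1}$. We expose these sets in turn.

Suppose that $|X_{j-1}|\ge\beta_{j-1}\Delta^{i+j-1}$, and put $y=\delta\beta_{j-1}\Delta^{i+j}/(2n)$. As $i+j\le D$, we have $y\le4^D\delta\beta_{j-1}$. The vertices of $Z_j$ belong to $X_j$ independently, each with probability at least $1-e^{-y}\ge y/(1+y)$. So $|X_j|$ is binomial with mean at least $2\beta_j\Delta^{i+j}$, where
\[
\beta_j=\frac{\delta\beta_{j-1}}{20D(1+4^D\delta\beta_{j-1})}.
\]
Hence $|X_j|\ge\beta_j\Delta^{i+j}$, except with probability at most $\exp(-\beta_j\Delta^{i+j}/4)$.

Given that $|X_m|\ge\beta_m\Delta^D$, the probability that $R$ has no edge between $X_m$ and $Y$ is at most $\exp(-p|X_m||Y|)\le\exp(-\delta\beta_m\beta\Delta^{i+1}/2)$. Any such edge completes the required path. Summing the $m+1$ failure probabilities gives the lemma.
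\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}\ref{itm:two}]
Fix $0<\delta<1/4$ and let $\Delta$ be large. Theorem~\ref{thm:CK} gives a graph of maximum degree at most $(1-2\delta)\Delta-1$, diameter at most $D$, and order at least $(1-3\delta)^D\Delta^D$. If its order is odd, add a twin of one vertex. This raises the maximum degree by at most $1$, and keeps the diameter at most $D$ because $D\ge2$. By the Moore bound, the resulting even order $n$ satisfies
\[
4^{-D}\Delta^D\le(1-3\delta)^D\Delta^D\le n\le\Delta^D.
\]
By Lemma~\ref{lem:regular} with $a=\delta\Delta$ and $b=\Delta$, this graph is a spanning subgraph of a $\Delta_0$-regular graph $G_0$, where $\Delta_0=\lceil(1-\delta)\Delta\rceil$.

Let $R$ be a binomial random graph on $V=V(G_0)$ with edge probability
\[
p=\frac{\Delta-\Delta_0-2\Delta^{2/3}}{n-1-\Delta_0}=(1+o(1))\frac{\delta\Delta}{n},
\]
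and put $G_1=G_0\cup R$. Let $c_0$ be the constant of Lemma~\ref{lem:path} for $i=0$ and $\beta=1$, and put $\gamma=\min\{c_0/2,1\}$. We need three properties of $R$.

\begin{claim}\label{clm:deg}
With high probability, every degree of $G_1$ lies between $\Delta-3\Delta^{2/3}$ and $\Delta-\Delta^{2/3}$.
\end{claim}

\begin{claim}\label{clm:sets}
With high probability, for all disjoint $X,Y,F\subseteq V$ with $|X|,|Y|\ge\gamma\Delta$ and $|F|\le\Delta$, there is a path of length $D$ from $X$ to $Y$ in $R-F$.
\end{claim}

\begin{claim}\label{clm:points}
With high probability, for all distinct $u,v,u'\in V$ and all $F'\subseteq V$ with $|F'|\le2\gamma\Delta$, there is a path of length $D+1$ from $v$ to $u'$ in $R$ whose interior avoids $N_{G_1}[u]\cup F'$.
\end{claim}

Let us assume these claims for the moment, and fix $R$ with all three properties. By Claim~\ref{clm:deg} and Lemma~\ref{lem:regular}, $G_1$ is a spanning subgraph of a $\Delta$-regular graph $G$. As $G$ contains $G_0$, its diameter is at most $D$.

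Let $F\subseteq V$ with $|F|\le\Delta-1$, and let $u,u'$ be vertices at distance more than $2$ in $G-F$. The sets $X=N_G(u)\setminus F$ and $Y=N_G(u')\setminus F$ are nonempty and disjoint. By symmetry we may assume that $|X|\le|Y|$.

If $|X|\ge\gamma\Delta$, then Claim~\ref{clm:sets} shows that $u$ and $u'$ are at distance at most $D+2$ in $G-F$.

If $|X|<\gamma\Delta$, then most faults are neighbours of $u$. Indeed, $|F\cap N_G(u)|=\Delta-|X|$, so $|F\setminus N_G(u)|<\gamma\Delta$. Hence $F'=F\setminus N_{G_1}(u)$ has size at most $\gamma\Delta+3\Delta^{2/3}\le2\gamma\Delta$. Choose $v\in X$, and note that $v\ne u'$. Claim~\ref{clm:points} gives a path of length $D+1$ from $v$ to $u'$ that avoids $F$. Again $u$ and $u'$ are at distance at most $D+2$ in $G-F$.

So $G$ is a $(\Delta,D,D+2,\Delta-1)$-graph of order at least $(1-3\delta)^D\Delta^D$. As $\delta$ was arbitrary, only the three claims remain.

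\begin{proof}[Proof of Claim~\ref{clm:deg}]
For each $v$, the variable $\deg_{G_1}(v)-\Delta_0$ is binomial with mean $\Delta-\Delta_0-2\Delta^{2/3}$. It differs from its mean by more than $\Delta^{2/3}$ with probability at most $2\exp(-\Delta^{1/3}/3)=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sets}]
It suffices to consider $|X|=|Y|=\lceil\gamma\Delta\rceil$. There are $\exp(O(\Delta\log\Delta))$ choices of $(X,Y,F)$. For each of them, apply Lemma~\ref{lem:path} with $i=1$, $\beta=\gamma$ and $Z=V\setminus(X\cup Y\cup F)$. The failure probability is $\exp(-\Omega(\Delta^2))$, so a union bound proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:points}]
There are too many sets $F'$ for a union bound, so we use a standard thinning argument, cf.~\cite[Ch.~2]{JLR00}. Fix $u,v,u'$ and condition on the edges of $R$ at $u$. By Claim~\ref{clm:deg}, we need only consider outcomes with $\deg_{G_1}(u)\le\Delta$. Put $T=V\setminus(N_{G_1}[u]\cup\{v,u'\})$, so that $|T|\ge n-\Delta-3$.

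Let $\mathcal B$ be the event that some set $F'$ violates the claim for this triple. Let $Z$ be a uniformly random subset of $T$, independent of the unexposed edges. Let $\mathcal N$ be the event that $R$ has no path of length $D+1$ from $v$ to $u'$ with interior in $Z$.

For each $R$ satisfying $\mathcal B$, fix a violating set $F'$. With probability at least $2^{-2\gamma\Delta}$ the set $Z$ avoids $F'$, and then $\mathcal N$ holds. So $\Pr(\mathcal N)\ge2^{-2\gamma\Delta}\Pr(\mathcal B)$. On the other hand, for a given $Z$ the event $\mathcal N$ involves no edge at $u$. Lemma~\ref{lem:path} with $i=0$ therefore gives
\[
\Pr(\mathcal N)\le\Pr(|Z|<n/4)+e^{-c_0\Delta}\le e^{-\Omega(n)}+e^{-c_0\Delta}\le2e^{-c_0\Delta}.
\]
As $2\gamma\le c_0$, we obtain $\Pr(\mathcal B)\le2(2/e)^{c_0\Delta}=o(n^{-3})$. A union bound over the triples proves the claim.
\end{proof}

This establishes the lower bound in Theorem~\ref{thm:main}\ref{itm:two}.
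\end{proof}

\section{Upper bounds and linearly many faults}\label{sec:upper}

The upper bounds in Theorem~\ref{thm:main}\ref{itm:one} and~\ref{itm:two} are the Moore bound. It remains to prove the upper bound in part~\ref{itm:zero}, and Theorem~\ref{thm:upper}.

Throughout this section, $G$ has maximum degree at most $\Delta$, $u$ is a fixed vertex, and $S_j$ is the set of vertices at distance exactly $j$ from $u$. Thus $|S_j|\le\Delta^j$. We start with the usual count.

\begin{lemma}\label{lem:count}
If $G$ is a $(\Delta,D,D,s)$-graph, then
\[
|G|\le1+\Delta+\frac{\Delta}{s+1}\sum_{j=0}^{D-1}|S_j|.
\]
\end{lemma}

\begin{proof}
Put $S=S_0\cup\dots\cup S_{D-1}$, and let $v\notin N_G[u]$. The set $N_G(v)\cap S$ contains neither $u$ nor $v$, and it meets every path of length at most $D$ from $u$ to $v$. So it has at least $s+1$ vertices. Summing over $v$ gives $(s+1)(|G|-1-\Delta)\le\Delta|S|$.
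\end{proof}

\noindent
If $D\ge2$ and $s=o(\Delta)$, then $1+\Delta=o(\Delta^D/(s+1))$. So Lemma~\ref{lem:count} completes the proof of Theorem~\ref{thm:main}.

The further loss in Theorem~\ref{thm:upper} is caused by pairs of vertices at distance $D'-2$. Their detours force many vertices in the next layer to be reached twice.

\begin{lemma}\label{lem:private}
Let $j\ge2$. If $G-F$ has diameter at most $j+2$ for every set $F$ of at most $s$ vertices, then $|S_{j+1}|\le(\Delta-\frac12(s+1))|S_j|$.
\end{lemma}

\begin{proof}
Let $v\in S_j$. Call a neighbour $z$ of $v$ {\em private} if $z\in S_{j+1}$ and $v$ is the only neighbour of $z$ in $S_j$. Let $F_v$ be the set of neighbours of $v$ that are not private. Since $j\ge2$, we have $u\notin F_v$.

A path from $u$ to $v$ in $G-F_v$ must end in $y,z,v$ for some private neighbour $z$. As $y\ne v$ and $y$ is adjacent to $z$, the vertex $y$ is at distance at least $j+1$ from $u$. The path therefore has length at least $j+3$. It follows that $|F_v|\ge s+1$.

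Each vertex of $S_{j+1}$ either is a private neighbour of one vertex of $S_j$, or belongs to $F_v$ for at least two $v\in S_j$. Hence
\[
|S_{j+1}|\le\sum_{v\in S_j}\Bigl(\deg_G(v)-\frac{|F_v|}{2}\Bigr)\le\Bigl(\Delta-\frac{s+1}{2}\Bigr)|S_j|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For~\ref{itm:upzero}, let $G$ be a $(\Delta,D,D,s)$-graph with $D\ge4$. Lemma~\ref{lem:private} with $j=D-2$ gives
\[
\sum_{j=0}^{D-1}|S_j|\le\Bigl(1-\frac{s}{2\Delta}\Bigr)\Delta^{D-1}+O(\Delta^{D-2}).
\]
Now apply Lemma~\ref{lem:count}. Its term $1+\Delta$ is negligible, because $\Delta^D/(s+1)\ge\Delta^{D-1}$.

For~\ref{itm:upone}, let $G$ be a $(\Delta,D,D+1,s)$-graph with $D\ge3$. Lemma~\ref{lem:private} with $j=D-1$ gives
\[
|G|=\sum_{j=0}^{D}|S_j|\le\Bigl(1-\frac{s}{2\Delta}\Bigr)\Delta^D+O(\Delta^{D-1}).\qedhere
\]
\end{proof}

\end{document}
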